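\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\title{A short proof of the singularity of $p$-energy measures on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For $p>1$, we give a short proof of a theorem of M.~Yang: on a volume doubling space with the chain condition, $p$-energy measures are singular with respect to the underlying measure whenever the Poincar\'e inequality and the cutoff Sobolev inequality hold with $p$-walk dimension larger than $p$. The proof covers all the scale functions allowed in that theorem, and needs only the capacity upper bound in place of the cutoff Sobolev inequality. It consists of one estimate for a discrete convolution, summed over a compact set. Neither harmonic functions nor a differentiation theorem are used.
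\end{abstract}

\section{Introduction}

Brownian motion on the Sierpi\'nski gasket or the Sierpi\'nski carpet spreads more slowly than in $\mathbb{R}^d$. Its heat kernel is bounded above and below by expressions of the form
$$\frac{C}{V(x,t^{1/\beta})}\exp\left(-c\left(\frac{d(x,y)^\beta}{t}\right)^{\frac{1}{\beta-1}}\right)$$
with a walk dimension $\beta>2$, see \cite{BP88,BB92}. A second departure from the Euclidean picture is that the energy measures, which take the place of $|\nabla f|^2\dd x$, live on sets of measure zero. This was first found on self-similar sets, see \cite{Kus89,BST99,Hin05}. Kajino and Murugan \cite{KM20} then showed that the first phenomenon forces the second.

For general $p>1$, analogues of $\int|\nabla f|^p\dd x$ are now available on many fractals, see for instance \cite{HPS04,Kig23,MS25}. Such a $p$-energy comes with a $p$-walk dimension $\beta_p$ and, by \cite{Sas26}, with $p$-energy measures $\Gamma(f)$. The question of their singularity was raised in \cite[Problem 10.5]{MS25}. Yang \cite[Theorem 2.1]{Yan25} proved that they are singular if $\beta_p>p$, assuming volume doubling, the chain condition, the Poincar\'e inequality and the cutoff Sobolev inequality. The purpose of this paper is to give a simpler proof of Yang's theorem.

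The proofs in \cite{KM20,Yan25} treat harmonic functions first. At a density point of the absolutely continuous part of the energy measure, chaining shows that the oscillation is small, while a reverse Poincar\'e inequality shows that it is large. The reverse inequality rests on a self-improved cutoff Sobolev inequality. General functions are then approximated by piecewise harmonic ones, which requires nonlinear potential theory. Anttila and Eriksson-Bique \cite[Proposition 5.1]{AE26} streamlined this scheme for power scale functions on geodesic spaces. They also blow up at a density point, and they adopt Cheeger's method of infinitesimal harmonicity \cite[Theorem 3.7]{Che99}.

Our proof works directly on a compact set $K$ on which $\Gamma(f)$ is at most a constant $M$ times the underlying measure $m$. We take averages of $f$ at scale $r/\lambda$ and glue them with a partition of unity at scale $r$. If $K_t$ denotes the $t$-neighborhood of $K$, the resulting function $g_r$ satisfies
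$$\Gamma(g_r)(K)\le C\lambda^{p-\beta_p}\big(Mm(K_{Cr})+C_\lambda\Gamma(f)(K_{Cr}\setminus K)\big).$$
As $r\downarrow0$, the last term disappears because $K$ is closed, and lower semicontinuity gives $\Gamma(f)(K)\le C\lambda^{p-\beta_p}Mm(K)$. Since $\lambda$ is arbitrary, $\Gamma(f)(K)=0$, and singularity follows. Thus lower semicontinuity does the work of harmonicity, and the fact that $K_t\setminus K\downarrow\emptyset$ does the work of density points. We have no need of quasi-continuous versions, of the chain and Leibniz rules for $\Gamma$, or of a geodesic metric.

The individual tools are known. The chaining of ball averages is taken from \cite[Proposition 3.5]{KM20}. Partitions of unity of controlled energy and the associated discrete convolutions are standard, see \cite[Lemma 2.5]{Mur20} and \cite[Lemmas 4.2 and 4.5]{Eri26}. They have served to compare energies with Korevaar--Schoen functionals \cite{MS25,KS24}, to compare oscillations at two scales \cite{BPY26}, and to prove \emph{absolute continuity} of energy measures \cite[Theorem 4.16]{AB24}. Lower semicontinuity on Borel sets is one of the axioms of the $p$-Dirichlet spaces of \cite{EM25}. What we add is the observation that these tools yield singularity directly, once $\Gamma(f)$ is split along a compact set.

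We fix $p\in(1,+\infty)$ throughout. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $p$ and on the constants in the conditions \ref{eq_CC}, \ref{eq_VD}, \ref{eq_PI}, \ref{eq_cap} below. A constant written $C_\lambda$ may depend on $\lambda$ as well.

\section{Statement of main results}

Our setting is that of \cite{Yan25}. Let $(X,d)$ be a metric space whose balls $B(x,r)=\{y:d(x,y)<r\}$ are relatively compact. To avoid a trivial case, let $X$ have at least two points. Let $m$ be a Radon measure on $X$ with full support. We write $V(x,r)=m(B(x,r))$, $aB(x,r)=B(x,ar)$, and $f_B=\frac{1}{m(B)}\int_Bf\dd m$. An $r$-net is a maximal subset $W\subseteq X$ whose points are at mutual distance at least $r$. It is countable, and the balls $B(v,r)$, $v\in W$, cover $X$. Let $\Psi:(0,+\infty)\to(0,+\infty)$ be non-decreasing. (In \cite{Yan25}, $\Psi$ is a doubling homeomorphism, which we do not need.)

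As in \cite{Yan25}, the \emph{chain condition} is a standing assumption: there is $C_{cc}>0$ such that, for every $n\ge1$, any $x,y\in X$ are joined by points $x=x_0,x_1,\ldots,x_n=y$ with
\begin{equation*}\label{eq_CC}\tag*{$\text{CC}$}
d(x_{k-1},x_k)\le C_{cc}\frac{d(x,y)}{n},\qquad k=1,\ldots,n.
\end{equation*}
The \emph{volume doubling condition} asks for a constant $C_{VD}$ with
\begin{equation*}\label{eq_VD}\tag*{$\text{VD}$}
V(x,2r)\le C_{VD}V(x,r),\qquad x\in X,\ r>0.
\end{equation*}

Let $(\E,\F)$ be a $p$-energy on $(X,d,m)$. This means that $\F$ is a dense subspace of $L^p(X;m)$ and $\E^{1/p}$ is a semi-norm on $\F$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item (Closedness) The norm $\E^{1/p}+\lVert\cdot\rVert_{L^p}$ on $\F$ is complete.
\item (Markov property) If $f\in\F$ and $\varphi:\mathbb{R}\to\mathbb{R}$ is $1$-Lipschitz with $\varphi(0)=0$, then $\varphi(f)\in\F$ and $\E(\varphi(f))\le\E(f)$.
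\item (Regularity) $\F\cap C_c(X)$ is dense both in $\F$ and in $(C_c(X),\lVert\cdot\rVert_\infty)$.
\item (Strong locality) $\E(f+g)=\E(f)+\E(g)$ if $f,g\in\F$ are compactly supported and $g$ is constant near $\mathrm{supp}(f)$.
\item (Clarkson's inequality) For $f,g\in\F$, the quantity
$$\E(f+g)+\E(f-g)-2\big(\E(f)^{\frac1{p-1}}+\E(g)^{\frac1{p-1}}\big)^{p-1}$$
is non-negative if $p\le2$ and non-positive if $p\ge2$.
\item (Algebra property) If $f,g\in\F$ are bounded, then $fg\in\F$ and
$$\E(fg)^{1/p}\le\lVert f\rVert_\infty\E(g)^{1/p}+\lVert g\rVert_\infty\E(f)^{1/p}.$$
\end{enumerate}
Pointwise relations between elements of $\F$ that are not assumed continuous are understood $m$-a.e. Let $\Gamma(f)$, $f\in\F$, be the $p$-energy measures constructed in \cite[Theorem 2.4]{Sas26}. Of their properties we need only the following three, in which $E$ is any Borel set.
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
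\item\label{item_a} $\Gamma(f)$ is a Radon measure of total mass $\E(f)$.
\item\label{item_b} $f\mapsto\Gamma(f)(E)^{1/p}$ is a semi-norm on $\F$.
\item\label{item_c} $\Gamma(f)(E)=0$ if $f\in\F\cap C_c(X)$ is constant on $E$.
\end{enumerate}
These axioms have two well-known consequences, whose proofs we recall in Section \ref{sec_basic}. For $u,u_n\in\F$ and any Borel set $E$,
\begin{equation*}\label{eq_LSC}\tag*{$\text{LSC}$}
u_n\to u\text{ in }L^p,\quad\sup_n\E(u_n)<+\infty\quad\Longrightarrow\quad\Gamma(u)(E)\le\varliminf_{n\to+\infty}\Gamma(u_n)(E).
\end{equation*}
For bounded $u\in\F$ and any open set $U$,
\begin{equation*}\label{eq_Loc}\tag*{$\text{Loc}$}
u\text{ is constant in }U\quad\Longrightarrow\quad\Gamma(u)(U)=0.
\end{equation*}

The \emph{Poincar\'e inequality} asks for $C_{PI}>0$, $A_{PI}\ge1$ such that
\begin{equation*}\label{eq_PI}\tag*{$\text{PI}(\Psi)$}
\int_B|f-f_B|^p\dd m\le C_{PI}\Psi(r)\Gamma(f)(A_{PI}B)
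\end{equation*}
for all $f\in\F$ and all balls $B$ of radius $r<\diam(X)/A_{PI}$.

By a cutoff function for $B\subseteq aB$ we mean $\psi\in\F$ with $0\le\psi\le1$, $\psi=1$ in $B$ and $\mathrm{supp}(\psi)\subseteq aB$. The \emph{cutoff Sobolev inequality} asks for $C_1,C_2>0$, $A_S>1$ such that every ball $B=B(x,r)$ has a cutoff function $\psi$ for $B\subseteq A_SB$ with
\begin{equation*}\label{eq_CS}\tag*{$\text{CS}(\Psi)$}
\int_{A_SB}|f|^p\dd\Gamma(\psi)\le C_1\Gamma(f)(A_SB)+\frac{C_2}{\Psi(r)}\int_{A_SB}|f|^p\dd m
\end{equation*}
for all $f\in\F\cap C_c(X)$. The condition in \cite{Yan25} requires this for the quasi-continuous version of every $f\in\F$, so it implies ours. The \emph{capacity upper bound} asks for $C_{cap}>0$, $A>1$ such that every ball $B=B(x,r)$ has a cutoff function $\psi$ for $B\subseteq AB$ with
\begin{equation*}\label{eq_cap}\tag*{$\text{cap}(\Psi)_{\le}$}
\E(\psi)\le C_{cap}\frac{V(x,r)}{\Psi(r)}.
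\end{equation*}
Given \ref{eq_VD}, this is a special case of \ref{eq_CS}. Indeed, regularity and the Markov property provide $f\in\F\cap C_c(X)$ with $f=1$ in $A_SB$, and then \ref{eq_Loc} and \ref{eq_CS} give $\E(\psi)=\Gamma(\psi)(A_SB)\le C_2V(x,A_Sr)/\Psi(r)$.

We can now state the result.

\begin{theorem}\label{thm_singular}
Suppose that \ref{eq_VD}, \ref{eq_PI} and one of \ref{eq_CS}, \ref{eq_cap} hold, and that
\begin{equation}\label{eq_Psi}
\varliminf_{\lambda\to+\infty}\varliminf_{r\downarrow0}\frac{\lambda^p\Psi(r/\lambda)}{\Psi(r)}=0.
\end{equation}
Then $\Gamma(f)\perp m$ for every $f\in\F$. This applies in particular to $\Psi(r)=r^{\beta_p}$ with $\beta_p>p$.
\end{theorem}

\begin{remark}\hspace{0em}
\begin{enumerate}[label=(\arabic*)]
\item The statement with \ref{eq_CS} is \cite[Theorem 2.1]{Yan25}. It is already known that \ref{eq_CS} can be derived from \ref{eq_PI} and \ref{eq_cap}: see \cite[Theorem 2.3]{Yan25} under slow volume growth, and \cite{Eri26} under \ref{eq_VD}. We neither use nor reprove these two results.
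\item Of the axioms, Sections \ref{sec_prep} and \ref{sec_proof} use only the Markov property, the density of $\F\cap C_c(X)$ in $\F$, \ref{item_a}, \ref{item_b}, \ref{eq_LSC} and \ref{eq_Loc}. The proof therefore applies unchanged to the regular local $p$-Dirichlet spaces of \cite{EM25,Eri26}, where these properties are part of the definition and Clarkson's inequality is not assumed.
\end{enumerate}
\end{remark}

Section \ref{sec_prep} contains two lemmas, one using \ref{eq_cap} and the other \ref{eq_PI}. They are combined in Section \ref{sec_proof} to prove Theorem \ref{thm_singular}. Section \ref{sec_basic} verifies \ref{eq_LSC} and \ref{eq_Loc}.

\section{Partitions of unity and chaining}\label{sec_prep}

From now on, $A$ is the constant in \ref{eq_cap} and $L=2AC_{cc}+A_{PI}$. Let $W$ be an $r$-net. The balls $B(v,r/2)$, $v\in W$, are disjoint, so \ref{eq_VD} gives, for each $a\ge1$,
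\begin{equation}\label{eq_overlap}
\sum_{v\in W}1_{B(v,ar)}\le N(a,C_{VD})<+\infty.
\end{equation}
For $v,w\in W$, write $w\sim v$ if $d(v,w)<2Ar$; this includes $w=v$. Each $v$ has $\lesssim1$ such neighbors $w$, and they satisfy $V(w,r)\lesssim V(v,r)$.

We begin with the usual partition of unity.

\begin{lemma}\label{lem_partition}
Assume \ref{eq_VD}, \ref{eq_cap}, and let $W$ be an $r$-net. There are non-negative functions $\phi_v\in\F$, $v\in W$, such that
$$\sum_{v\in W}\phi_v=1,\qquad\phi_v=0\text{ outside }B(v,Ar),\qquad\E(\phi_v)\lesssim\frac{V(v,r)}{\Psi(r)}.$$
\end{lemma}

\begin{proof}
Let $\psi_v$ be the cutoff function for $B(v,r)\subseteq B(v,Ar)$ given by \ref{eq_cap}. Order $W$ by enumerating it, and set
$$\phi_v=\Big(1\wedge\sum_{w\le v}\psi_w\Big)-\Big(1\wedge\sum_{w<v}\psi_w\Big).$$
Then $0\le\phi_v\le\psi_v$, and $\sum_v\phi_v=1\wedge\sum_v\psi_v=1$. Deleting the terms with $w\not\sim v$ from both sums does not change $\phi_v$: these terms vanish in $B(v,Ar)$, and outside this ball the two sums agree. The Markov property now gives $\phi_v\in\F$ and $\E(\phi_v)^{1/p}\le2\sum_{w\sim v}\E(\psi_w)^{1/p}$, which implies the energy bound.
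\end{proof}

Next we compare averages over two small balls. It is essential that $C_\lambda$ multiplies only the energy \emph{outside} $K$.

\begin{lemma}\label{lem_chain}
Assume \ref{eq_VD}, \ref{eq_PI}. Let $f\in\F$, $M\ge0$ and a Borel set $K$ satisfy $\Gamma(f)|_K\le Mm$. Let $\lambda\ge1$, $0<r<\diam(X)/A_{PI}$ and $s=\frac{r}{2\lambda}$. If $d(x,y)<2Ar$, then
$$|f_{B(x,s)}-f_{B(y,s)}|^p\lesssim\lambda^p\Psi\Big(\frac r\lambda\Big)\left(M+C_\lambda\frac{\Gamma(f)(B(x,Lr)\setminus K)}{V(x,r)}\right).$$
\end{lemma}

\begin{proof}
Apply \ref{eq_CC} with $n=\lceil4AC_{cc}\lambda\rceil\lesssim\lambda$. The resulting chain satisfies $d(x_{k-1},x_k)\le s$ and $d(x,x_k)\le2AC_{cc}r$. Put $B_k=B(x_k,r/\lambda)$ and $D_k=A_{PI}B_k$. The balls $B(x_{k-1},s)$ and $B(x_k,s)$ lie in $B_k$, and by \ref{eq_VD} their measures are comparable to $m(D_k)$. Hence Jensen's inequality and \ref{eq_PI} give
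$$|f_{B(x_{k-1},s)}-f_{B(x_k,s)}|^p\lesssim\frac{1}{m(D_k)}\int_{B_k}|f-f_{B_k}|^p\dd m\lesssim\Psi\Big(\frac r\lambda\Big)\frac{\Gamma(f)(D_k)}{m(D_k)}.$$
We have $D_k\subseteq B(x,Lr)$. We also have $B(x,r)\subseteq\lambda LD_k$, so $V(x,r)\le C_\lambda m(D_k)$ by \ref{eq_VD}. Splitting $D_k$ into $D_k\cap K$ and $D_k\setminus K$, we obtain
$$\frac{\Gamma(f)(D_k)}{m(D_k)}\le M+C_\lambda\frac{\Gamma(f)(B(x,Lr)\setminus K)}{V(x,r)}.$$
The triangle inequality along the chain contributes the factor $n^p\lesssim\lambda^p$.
\end{proof}

\section{Proof of Theorem \ref{thm_singular}}\label{sec_proof}

For $\lambda\ge1$, let $\theta_\lambda(r)=\lambda^p\Psi(r/\lambda)/\Psi(r)$, and note that $\theta_\lambda(r)\le\lambda^p$. The theorem will follow from the next estimate.

\begin{proposition}\label{prop_key}
Assume \ref{eq_VD}, \ref{eq_PI}, \ref{eq_cap}. Let $f\in\F\cap C_c(X)$, $M\ge0$ and a compact set $K$ satisfy $\Gamma(f)|_K\le Mm$. Then for every $\lambda\ge1$,
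$$\Gamma(f)(K)\lesssim Mm(K)\varliminf_{r\downarrow0}\theta_\lambda(r).$$
\end{proposition}

\begin{proof}
Fix $\lambda$. For $0<r<1\wedge(\diam(X)/A_{PI})$, take an $r$-net $W$ and the functions $\phi_v$ of Lemma \ref{lem_partition}, and define
$$g_r=\sum_{v\in W}c_v\phi_v,\qquad c_v=f_{B(v,\frac{r}{2\lambda})}.$$
Since $f$ has compact support, only finitely many $c_v$ are non-zero, so $g_r$ is a bounded element of $\F$. From $g_r-f=\sum_v(c_v-f)\phi_v$ we get
$$|g_r-f|\le\sup\{|f(x)-f(y)|:d(x,y)<(A+1)r\}.$$
As $f$ is uniformly continuous and all $g_r$ vanish outside a fixed ball, $g_r\to f$ in $L^p$ as $r\downarrow0$.

Firstly, we estimate the energy of $g_r$ on $B(v,r)$, $v\in W$. In this ball we have $g_r=c_v+\sum_{w\sim v}(c_w-c_v)\phi_w$, so \ref{eq_Loc}, \ref{item_a} and \ref{item_b} give
$$\Gamma(g_r)(B(v,r))^{1/p}\le\sum_{w\sim v}|c_w-c_v|\,\E(\phi_w)^{1/p}.$$
Inserting the bounds of Lemmas \ref{lem_partition} and \ref{lem_chain}, we obtain
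\begin{equation}\label{eq_local}
\Gamma(g_r)(B(v,r))\lesssim\theta_\lambda(r)\Big(MV(v,r)+C_\lambda\Gamma(f)(B(v,Lr)\setminus K)\Big).
\end{equation}

Secondly, we sum (\ref{eq_local}) in two ways, using (\ref{eq_overlap}). The function $g_r$ does not depend on $(K,M)$, and the pair $(\emptyset,0)$ also satisfies the hypothesis of Lemma \ref{lem_chain}. For this pair, the sum over all $v\in W$ gives
\begin{equation}\label{eq_bounded}
\E(g_r)\lesssim\lambda^pC_\lambda\E(f).
\end{equation}
For the given pair $(K,M)$, we sum over those $v$ for which $B(v,r)$ meets $K$. For such $v$, the ball $B(v,Lr)$ lies in $U_r=\{x:\mathrm{dist}(x,K)<(L+1)r\}$, hence
\begin{equation}\label{eq_onK}
\Gamma(g_r)(K)\lesssim\theta_\lambda(r)\Big(Mm(U_r)+C_\lambda\Gamma(f)(U_r\setminus K)\Big).
\end{equation}

Finally, let $r\downarrow0$. Since $K$ is compact, the bounded sets $U_r$ decrease to $K$, so $m(U_r)\to m(K)$ and $\Gamma(f)(U_r\setminus K)\to0$. By (\ref{eq_bounded}), \ref{eq_LSC} applies along every sequence $r\downarrow0$, and (\ref{eq_onK}) yields
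\[
\Gamma(f)(K)\le\varliminf_{r\downarrow0}\Gamma(g_r)(K)\lesssim Mm(K)\varliminf_{r\downarrow0}\theta_\lambda(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_singular}]
Under either hypothesis, \ref{eq_cap} holds. Let $f\in\F\cap C_c(X)$, and write the Lebesgue decomposition $\Gamma(f)=\rho m+\Gamma(f)|_Z$, where $\rho:X\to[0,+\infty)$ is Borel and $m(Z)=0$. For $M\ge0$, every compact set $K\subseteq\{\rho\le M\}\setminus Z$ satisfies $\Gamma(f)|_K\le Mm$. The implicit constant in Proposition \ref{prop_key} is independent of $\lambda$, so (\ref{eq_Psi}) gives $\Gamma(f)(K)=0$. By inner regularity, $\Gamma(f)(\{\rho\le M\}\setminus Z)=0$. Letting $M\to+\infty$, we get $\Gamma(f)(X\setminus Z)=0$, that is, $\Gamma(f)\perp m$.

For general $f\in\F$, choose $f_n\in\F\cap C_c(X)$ with $\E(f-f_n)\to0$, and a Borel set $Z$ with $m(Z)=0$ that carries every $\Gamma(f_n)$. By \ref{item_a} and \ref{item_b}, $\Gamma(f)(X\setminus Z)\le\E(f-f_n)\to0$.
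\end{proof}

\section{Two basic properties of $p$-energy measures}\label{sec_basic}

For completeness, we derive \ref{eq_LSC} and \ref{eq_Loc} from the axioms. Both arguments are routine, and neither involves the hypotheses of Theorem \ref{thm_singular}.

\begin{lemma}\label{lem_LSC}
\ref{eq_LSC} holds.
\end{lemma}

\begin{proof}
If $\E(f),\E(g)\le1$, then Clarkson's inequality gives $\E(\frac{f+g}2)^a+\E(\frac{f-g}2)^a\le1$ with $a=1\vee\frac1{p-1}$. Thus the completion $Y$ of $\F/\{\E=0\}$ under $\E^{1/p}$ is uniformly convex, and hence reflexive by the Milman--Pettis theorem. By closedness, $\F$ embeds diagonally as a closed subspace of $L^p\times Y$, so $\F$ is reflexive too. A bounded sequence in $\F$ that converges to $u$ in $L^p$ therefore converges to $u$ weakly in $\F$. By \ref{item_a} and \ref{item_b}, $\Gamma(\cdot)(E)^{1/p}$ is a continuous semi-norm on $\F$, so it is weakly lower semicontinuous.
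\end{proof}

\begin{lemma}\label{lem_Loc}
\ref{eq_Loc} holds.
\end{lemma}

\begin{proof}
Let $u\in\F$ be bounded and equal to a constant $c$ in $U$, and let $K\subseteq U$ be compact. By regularity, there is $h\in\F\cap C_c(X)$ with $h\ge\frac23$ on $K$ and $h\le\frac13$ outside $U$. Then $\chi=((3h-1)\vee0)\wedge1\in\F\cap C_c(X)$ equals $1$ on $K$ and $0$ outside $U$. By regularity and truncation, there are uniformly bounded $u_n\in\F\cap C_c(X)$ with $\sup_n\E(u_n)<+\infty$ and $u_n\to u$ in $L^p$. The functions $v_n=u_n-\chi u_n+c\chi\in\F\cap C_c(X)$ converge to $u$ in $L^p$, and their energies are bounded by the algebra property. Since $v_n=c$ on $K$, we have $\Gamma(v_n)(K)=0$ by \ref{item_c}. Hence $\Gamma(u)(K)=0$ by \ref{eq_LSC}, and $\Gamma(u)(U)=0$ by inner regularity.
\end{proof}

\end{document}
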